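\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathbb{D}}

\title{\Large\bf Strategy-proofness, Duels and Tops-onlyness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strategy-proof social choice functions (scfs) on an arbitrary minimally rich domain of strict preferences. Fix, for each alternative, one preference that ranks it first, and call a profile a \textit{duel} if only these preferences, and at most two of them, are reported. We show that every strategy-proof scf, for any number of voters, is determined by its outcomes at duels. We also identify the assignments of outcomes to duels that arise in this way. We then apply this result to the problem of characterizing \textit{tops-only domains}, on which every unanimous and strategy-proof scf depends only on the voters' best alternatives. A minimally rich domain is tops-only for all numbers of voters if and only if it is tops-only for three. Two voters are not enough, and recognizing tops-only domains is coNP-complete. No fixed number of voters is enough for random scfs or without minimal richness.
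\end{abstract}

\section{Introduction}

By the theorem of \citet{G73} and \citet{S75}, a voting rule over three or more alternatives can be unanimous, strategy-proof and non-dictatorial only if preferences are restricted. Much of the subsequent theory therefore fixes a restriction and asks which social choice functions (scfs) are strategy-proof under it. The best-known answers are the generalized median rules of \citet{M80}, the committee rules of \citet{BSZ91} and voting by issues in \citet{NP07}. Each rests on the geometry of a particular kind of domain.

Two steps recur in this literature. One passes from two voters to many. The other shows that a unanimous and strategy-proof scf is \emph{tops-only}, meaning that it responds only to the alternative each voter ranks first. Both steps are central in \citet{PPS25}, who derive dictatorship from local strategy-proofness on a class of domains where tops-onlyness is assumed. They also point out that the tops-only domains themselves have not been characterized, even for ordinary strategy-proofness. That problem was posed by \citet{CS11}, who gave one sufficient condition for two voters and another for any number. To our knowledge, it has not been settled whether the number of voters matters at all.

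This paper treats both steps with no geometric assumption. We require only \emph{minimal richness}: each alternative is the top of some admissible preference. Select one such preference for each alternative, and say that a voter who reports it \emph{backs} that alternative. In a \emph{duel}, one coalition backs some alternative and everyone else backs some alternative. Our results are the following.

\begin{enumerate}
\item Characterization of strategy-proof scfs: A strategy-proof scf is determined by its outcomes at duels. An assignment of outcomes to duels comes from such an scf exactly when it survives a simple elimination procedure, and the procedure then returns the scf (Theorem \ref{thm:1}). Neither unanimity, anonymity nor tops-onlyness is assumed.

\item Tops-only domains: A domain is tops-only for all numbers of voters if and only if it is tops-only for three, and three cannot be replaced by two (Theorem \ref{thm:2}). Deciding whether a domain is tops-only is coNP-complete, even when only two of its preferences share a top (Theorem \ref{thm:3}). So, unless $\mathrm{P}=\mathrm{NP}$, no condition that can be checked in polynomial time characterizes these domains.

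\item Limits of the reduction: If minimal richness is dropped, or if lotteries are allowed, tops-onlyness can first fail at an arbitrarily large number of voters (Theorem \ref{thm:4}).
\end{enumerate}

The idea behind the first result is short. Suppose that two strategy-proof scfs disagree at some profile. A group of voters with a common preference can switch to backing whichever of the two outcomes it prefers, and the scfs will still disagree. If there are three or more groups, we let two of them make such switches in turn while a third watches. Either two groups can be merged, or each switch is to an alternative that the watching group ranks higher than the previous one. The latter cannot continue forever. Hence the disagreement can be carried all the way to a duel.

The work closest to our first result is that of \citet{ACS03}, who show that a minimally rich domain is dictatorial for all numbers of voters if it is dictatorial for two. That reduction concerns one property of the domain. Ours applies to each individual scf, including on domains with many non-dictatorial scfs. On the classical domains, the fact that two-group profiles determine a unanimous and strategy-proof scf can be read off the known formulas. \citet{CM18} and \citet{BMN23} use profiles with two or three groups to recover preference restrictions from an scf, assuming that it is anonymous and tops-only. Two recent papers describe strategy-proof rules on broad classes of domains. \citet{AV24} propose a two-step procedure to guide the search for them on strict domains. \citet{F26} represents them, random rules included, on domains that contain a shortest path of adjacent swaps between any two of their preferences. Our domains need not contain any such path.

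On tops-only domains, the closest work is \citet{CS11}. \citet{W08} gives a general method for proving tops-onlyness, \citet{Z11} weakens the two-voter sufficient condition, and \citet{CZ18} give a sufficient condition for random scfs. \citet{CZ23} study the question within the class of unidimensional domains. Our results concern all minimally rich domains.

Section \ref{sec2} sets up the model and Section \ref{sec3} states the main results. Section \ref{sec4} examines the assumptions, Section \ref{sec5} returns to the literature, and Section \ref{sec6} concludes. The proofs are in the Appendix.

\section{The Framework}\label{sec2}

The set $A$ of alternatives is finite, with $|A|=m\geq 3$, and $N=\{1,\ldots,n\}$ is the set of voters. A \emph{preference} $Q$ is a linear order on $A$. We write $x\succ_Q z$ if $Q$ ranks $x$ above $z$, and $x\succeq_Q z$ if $x\succ_Q z$ or $x=z$. The first-ranked alternative $r_1(Q)$ is the \emph{top} of $Q$. A \emph{domain} $\D$ is a non-empty set of preferences, common to all voters. A \emph{profile} is an element $P=(P_i,P_{-i})$ of $\D^n$, and an \emph{scf} is a map $f:\D^n\to A$.

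\begin{defn}
A domain is \emph{minimally rich} if every alternative is the top of one of its preferences.
\end{defn}

\begin{defn}
An scf $f$ is \emph{strategy-proof} if $f(P)\succeq_{P_i}f(P'_i,P_{-i})$ for all $P\in\D^n$, $i\in N$ and $P'_i\in\D$. It is \emph{unanimous} if it selects $a$ whenever all voters have top $a$. It is \emph{dictatorial} if it always selects the top of one fixed voter. It is \emph{tops-only} if $f(P)=f(P')$ whenever $r_1(P_i)=r_1(P'_i)$ for all $i$.
\end{defn}

\begin{defn}
A domain is \emph{tops-only for $n$ voters} if every unanimous and strategy-proof scf $f:\D^n\to A$ is tops-only. It is \emph{tops-only} if this holds for all $n\geq 2$.
\end{defn}

An scf can be extended to a larger electorate by ignoring the new voters. Thus a domain that is tops-only for $n$ voters is also tops-only for fewer.

\section{Results}\label{sec3}

Throughout this section $\D$ is minimally rich. For each $a\in A$ we fix, in any way, a \emph{reference preference} $P^a\in\D$ with top $a$. A voter \emph{backs} $a$ if she reports $P^a$. At a \emph{reference profile} every voter backs some alternative. A \emph{bloc} at a profile is a maximal non-empty set of voters who report the same preference.

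\subsection{A Characterization of Strategy-proof Scfs}

\begin{defn}
A \textbf{duel} is a reference profile with at most two blocs. A \textbf{duel table} is a map from the set of duels to $A$. The duel table of an scf is its restriction to duels.
\end{defn}

The outcome of a duel may differ from both of the alternatives being backed. There are at most $m^2 2^n$ duels, whatever the size of the domain, whereas there are $|\D|^n$ profiles.

Given a duel table $t$, attach a list of candidate outcomes to each profile. Initially $L(P)=\{t(P)\}$ if $P$ is a duel, and $L(P)=A$ otherwise. Then apply the following step for as long as possible.

\begin{quote}
\textbf{Elimination.} Delete $x$ from $L(P)$ if, for some $i\in N$ and $P'_i\in\D$, no $z\in L(P'_i,P_{-i})$ satisfies
\begin{equation}\label{eq:comp}
x\succeq_{P_i}z\quad\text{and}\quad z\succeq_{P'_i}x.
\end{equation}
\end{quote}

Condition \eqref{eq:comp} says that, with outcomes $x$ and $z$ at the two profiles, voter $i$ gains from neither misreport. The final lists, denoted $L_t(P)$, do not depend on the order of deletions. We call $t$ \textbf{viable} if none of them is empty.

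The procedure compares only two profiles at a time. One might therefore expect it to leave several candidates at some profiles, or to leave candidates that cannot be assembled into a strategy-proof scf. Neither happens.

\begin{theorem}\label{thm:1}
Let $\D$ be minimally rich and $n\geq 1$.
\begin{enumerate}
\item[(a)] Two strategy-proof scfs with the same duel table are equal.
\item[(b)] A duel table $t$ is the table of a strategy-proof scf $f$ if and only if it is viable. In that case $L_t(P)=\{f(P)\}$ for every $P\in\D^n$.
\item[(c)] This scf is unanimous if and only if $t(P^a,\ldots,P^a)=a$ for all $a\in A$.
\end{enumerate}
\end{theorem}

Strategy-proof scfs are thus in bijection with viable duel tables. The proof runs the argument sketched in the Introduction on the lists $L_t$, in place of a pair of scfs.

The scf can also be recovered by an explicit recursion. For a bloc $J$ at $P$, let $P[J\to x]$ be the profile obtained when the members of $J$ switch to backing $x$.

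\begin{prop}\label{prop:1}
Let $f$ be strategy-proof and let $J$ be a bloc at $P$.
\begin{enumerate}
\item[(i)] Among the alternatives $x$ with $f(P[J\to x])=x$, the one that $J$ ranks highest is $f(P)$.
\item[(ii)] Suppose that $J$ backs $x$, and let $I$ and $K$ be two other blocs. Then $f(P)=x$ if and only if
\[f(P[I\to x])=f(P[K\to x])=x\]
and no $y$ that both $I$ and $K$ prefer to $x$ satisfies $f(P[K\to y])=y$.
\end{enumerate}
\end{prop}

Part (i) reduces every profile to reference profiles. At a reference profile with three or more blocs, it reduces the computation to profiles with fewer blocs and to questions of the kind treated in (ii). Each question raised by (ii) involves either fewer blocs, or the same blocs and a candidate that $I$ ranks higher, with $J$ and $K$ exchanging roles. The recursion therefore ends at duels.

One use of Theorem \ref{thm:1} is to replace induction on the number of voters.

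\begin{example}
Let $\D$ consist of all single-peaked preferences on a finite line, and let $f$ be unanimous and strategy-proof. Let $p_S$ be the outcome when the coalition $S$ backs the left end and the others back the right end. By strategy-proofness, $p_S$ moves weakly left as $S$ grows. Treat $S$ and its complement as two voters. The two-voter characterization for this domain then says that if $S$ backs $a$ and the others back $b\geq a$, the outcome is the median of $a$, $b$ and $p_S$. The strategy-proof rule
\[\min_{S\subseteq N}\ \max\big(\{p_S\}\cup\{r_1(P_i):i\in S\}\big)\]
of \citet{M80} has the same duel table. Hence it equals $f$. \hfill$\blacksquare$
\end{example}

\subsection{Tops-only Domains}

Fixing one voter's report leaves a strategy-proof scf for the remaining voters. That scf is usually not unanimous, but Theorem \ref{thm:1} still applies to it. Comparing two reports of the fixed voter gives the first two parts of our next result.

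\begin{theorem}\label{thm:2}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be a strategy-proof scf on a minimally rich domain, with $n\geq2$. If $f(P_i,P_{-i})\neq f(P'_i,P_{-i})$ for some $P_{-i}$, then this also holds for some $P_{-i}$ that is a duel among the voters other than $i$.
\item[(b)] A minimally rich domain is tops-only if and only if it is tops-only for three voters.
\item[(c)] There is a minimally rich domain that is tops-only for two voters but not for three.
\end{enumerate}
\end{theorem}

Part (a) covers any kind of information about preferences. For instance, if all unanimous and strategy-proof three-voter scfs use only the first two ranks, then so do those with more voters. Part (c) is established by the following example.

\begin{example}\label{ex:three}
Let $A=\{a,u,v,x,y\}$ and let $\D$ be given by Table \ref{T1}.

\begin{table}[h!]
\centering
\begin{tabular}{cccccc}
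$Q$ & $Q'$ & $P^v$ & $P^x$ & $P^u$ & $P^y$\\ \hline
$a$ & $a$ & $v$ & $x$ & $u$ & $y$\\
$u$ & $u$ & $x$ & $v$ & $y$ & $u$\\
$v$ & $v$ & $a$ & $a$ & $a$ & $a$\\
$x$ & $y$ & $y$ & $y$ & $x$ & $x$\\
$y$ & $x$ & $u$ & $u$ & $v$ & $v$
\end{tabular}
\caption{A domain that is tops-only for two voters but not for three}\label{T1}
\end{table}

Call voter 2 \emph{active} if she reports $P^v$ or $P^x$, and voter 3 \emph{active} if she reports $P^u$ or $P^y$. Define
\[
f(P_1,P_2,P_3)=\begin{cases}
a&\text{if neither is active,}\\
\text{the better of $v,x$ for voter 3}&\text{if only voter 2 is active,}\\
\text{the better of $u,y$ for voter 2}&\text{if only voter 3 is active,}\\
\text{the better of $x,y$ for voter 1}&\text{if both are active.}
\end{cases}
\]
Voter 1 holds a casting vote: $f(Q,P^x,P^y)=x$ and $f(Q',P^x,P^y)=y$. So $f$ is not tops-only. The Appendix checks that $f$ is unanimous and strategy-proof, and that $\D$ is tops-only for two voters. \hfill$\blacksquare$
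\end{example}

By Theorem \ref{thm:2}, a minimally rich domain that is not tops-only has a short certificate, namely a three-voter scf. The next result shows that deciding whether such a certificate exists is hard. The input is the list of preferences in the domain.

\begin{theorem}\label{thm:3}
Deciding whether a minimally rich domain is tops-only is coNP-complete. This remains true for domains with exactly $m+1$ preferences.
\end{theorem}

A minimally rich domain with $m$ preferences is trivially tops-only, so a single extra preference already produces the full difficulty. In the proof, alternatives are grouped into sectors, and some voter necessarily chooses the sector. Another voter may control some coordinates of the outcome within each sector. The domain is built so that she can do so only if those coordinates solve a given satisfiability problem.

\section{Beyond Minimal Richness and Deterministic Scfs}\label{sec4}

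\citet{CS11} also consider domains that are not minimally rich, and \citet{CZ18} consider lotteries. A \emph{random scf} $F$ assigns a lottery over $A$ to each profile. Following \citet{G77}, it is strategy-proof if no misreport increases the probability of any upper contour set $\{z:z\succeq_{P_i}x\}$ of the voter's true preference. It is unanimous if a common top receives probability one. Tops-onlyness is defined as before.

\begin{theorem}\label{thm:4}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] There is a domain, not minimally rich, that is tops-only for $k$ voters but not for $k+1$.
\item[(b)] There is a minimally rich domain on which every unanimous and strategy-proof random scf with $k$ voters is tops-only, while some such random scf with $k+1$ voters is not.
\end{enumerate}
\end{theorem}

One construction serves for both parts. A voter's ranking below her top can matter only when $k$ particular preferences are all present among the other voters. Taking $k\geq3$ and fixing her report shows that Theorem \ref{thm:1}(a) has no counterpart in either setting: distinct strategy-proof rules can agree at all profiles with at most two blocs.

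\section{Discussion}\label{sec5}

\subsection{Existing Reductions in the Number of Voters}

Reductions to two voters go back to \citet{KM77}, and were developed for dictatorship by \citet{S01} and \citet{ACS03}. \citet{CSZ14} obtain one for random dictatorship under a further richness condition. From this literature we take the device of treating voters with identical preferences as a single voter. By itself, that device shows only that $|\D|+1$ voters suffice to test tops-onlyness.

Proposition \ref{prop:1}(i) is the familiar option-set argument of \citet{BP90}. The elimination step is known in computer science as arc consistency \citep{M77}, and tracking the worst element of a set of outcomes recalls \citet{DS00}. The new ingredient is Lemma \ref{L2}, in which the preference of a third bloc forces the switches of two others to terminate.

\subsection{Local Strategy-proofness}

An scf is \emph{locally strategy-proof} if no voter gains by a misreport that swaps two consecutively ranked alternatives. \citet{K21} and \citet{HK23} give conditions on the domain under which every unanimous scf with this property is strategy-proof. On minimally rich domains satisfying those conditions, Theorem \ref{thm:1} describes all unanimous and locally strategy-proof scfs. Some condition is needed. In Example 1 of \citet{PPS25} no two preferences differ by a single swap, so every scf is locally strategy-proof. Our results do not decide their conjecture that domains connected with distinct neighbours are tops-only in the local sense.

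\section{Conclusion}\label{sec6}

On a minimally rich domain, a designer who has settled the outcomes of duels has no further freedom: strategy-proofness fixes everything else. Consequently, any information about a voter's preference that an scf ever uses is already used against two blocs. This makes three the exact number of voters needed to test tops-onlyness, and it places the problem of recognizing tops-only domains in coNP, for which the problem is complete. Our argument uses finitely many alternatives, strict preferences and a common domain. We leave open which forms of it hold in spatial models or with voter-specific domains.

\appendix
\section*{Appendix}

\subsection*{1. The Proof of Theorem \ref{thm:1} and Proposition \ref{prop:1}}

Call a system of lists $L(P)\subseteq A$, $P\in\D^n$, \emph{consistent} if the elimination step deletes nothing from it. An scf $f$ is strategy-proof if and only if the system of singletons $\{f(P)\}$ is consistent.

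If a consistent system is contained in the current lists, the elimination step cannot delete any of its entries. Hence $L_t$ is the largest consistent system contained in the initial lists. In particular, it is independent of the order of deletions.

\begin{lemma}\label{L1}
Let $L$ be consistent, let $J$ be a bloc at $P$ with preference $Q$, and let $x\in A$.
\begin{enumerate}
\item[(a)] If $x\in L(P)$, then $x\in L(P[J\to x])$.
\item[(b)] For each $w\in L(P)$ there is $w'\in L(P[J\to x])$ with $w\succeq_Q w'$.
\item[(c)] If $x\in L(P)$ is not the $Q$-worst element of $L(P)$, then $L(P[J\to x])$ contains $x$ and at least one other alternative.
\end{enumerate}
\end{lemma}

\begin{proof}
Switch the members of $J$ from $Q$ to $P^x$ one at a time. If $x$ is on the list before a switch, the second half of \eqref{eq:comp} gives an element $z$ of the next list with $z\succeq_{P^x}x$. Thus $z=x$, which proves (a). By the first half of \eqref{eq:comp}, each element of the list before a switch is weakly $Q$-preferred to some element of the next list. Transitivity gives (b). For (c), use (a), and apply (b) to the $Q$-worst element $w$ of $L(P)$ to obtain $x\succ_Q w\succeq_Q w'$.
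\end{proof}

\begin{lemma}\label{L2}
If $L$ is consistent and $|L(P)|\leq1$ at every duel, then $|L(P)|\leq 1$ at every profile.
\end{lemma}

\begin{proof}
Call $P$ \emph{open} if $|L(P)|\geq2$, and suppose that an open profile exists. If some bloc reports a preference that is not a reference preference, let it switch to backing its best element of $L(P)$. The new profile is open by Lemma \ref{L1}(c). Repeating this gives an open reference profile.

Let $\mathcal O$ be the set of open reference profiles with the least possible number of blocs. This number is at least three, since no duel is open. Lemma \ref{L1}(c) and minimality give the following fact.

\begin{itemize}
\item[$(*)$] Suppose that $P\in\mathcal O$, and that $x\in L(P)$ is not the worst element of $L(P)$ for a bloc $H$. Then no other bloc backs $x$ at $P$. Moreover, $P[H\to x]$ belongs to $\mathcal O$, has the same blocs as $P$, and has $x$ on its list.
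\end{itemize}

Indeed, $P[H\to x]$ is an open reference profile, and it would have fewer blocs than $P$ if another bloc backed $x$.

Take a profile in $\mathcal O$ and three of its blocs $I,J,K$. Let $J$ switch to backing its best element $x_1$ of the list. By $(*)$, the resulting profile $P^{(1)}$ has the following property for $s=1$:
\[P^{(s)}\in\mathcal O,\qquad x_s\in L(P^{(s)}),\qquad\text{one of $J,K$ backs $x_s$ at $P^{(s)}$.}\]
Suppose the property holds for $s$, and let $H$ be the other of $J,K$. By $(*)$, $x_s$ must be the worst element of $L(P^{(s)})$ both for $H$ and for $I$. Choose $x_{s+1}\in L(P^{(s)})\setminus\{x_s\}$ and put $P^{(s+1)}=P^{(s)}[H\to x_{s+1}]$. Since $x_{s+1}$ is not worst for $H$, fact $(*)$ shows that the blocs are unchanged and that the property holds for $s+1$.

The bloc $I$ never changes its report, and it strictly prefers $x_{s+1}$ to $x_s$ for every $s$. This is impossible because $A$ is finite.
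\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $t$ is viable, Lemma \ref{L2} shows that every $L_t(P)$ is a singleton. These singletons define an scf with table $t$, and it is strategy-proof because $L_t$ is consistent.

Conversely, let $f$ be strategy-proof with table $t$. The system $\{f(P)\}$ is consistent and is contained in the initial lists, so $f(P)\in L_t(P)$ for all $P$. Thus $t$ is viable and $L_t(P)=\{f(P)\}$. This proves (b), and (a) follows.

For (c), suppose $f(P^a,\ldots,P^a)=a$. Switch the voters, one at a time, to arbitrary preferences with top $a$. Strategy-proofness keeps the outcome at $a$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1}]
Apply Lemma \ref{L1} to the system $\{f(P)\}$. For every bloc $H$, part (a) says that $f(P)=z$ implies $f(P[H\to z])=z$. Part (b) says that $H$ weakly prefers $f(P)$ to $f(P[H\to z])$ for every $z$. These two facts give (i) and the ``only if'' part of (ii).

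Now suppose that $f(P[I\to x])=f(P[K\to x])=x$ but $f(P)=y\neq x$. By the second fact, both $I$ and $K$ prefer $y$ to $x$. By the first, $f(P[K\to y])=y$. This proves the ``if'' part.
\end{proof}

\subsection*{2. The Proof of Theorem \ref{thm:2}}

\begin{proof}
(a) The maps $f(P_i,\cdot)$ and $f(P'_i,\cdot)$ are distinct strategy-proof scfs for $n-1$ voters. By Theorem \ref{thm:1}(a), they differ at a duel.

(b) Suppose that $f:\D^n\to A$ is unanimous and strategy-proof but not tops-only. Changing preferences one voter at a time, we find a voter $i$ and preferences $P_i,P'_i$ with the same top such that $f(P_i,\cdot)\neq f(P'_i,\cdot)$. By (a), the two maps differ at a profile where some coalition $S\subseteq N\setminus\{i\}$ backs $a$ and the remaining voters other than $i$ back $b$.

Let $g(Q_1,Q_2,Q_3)$ be the value of $f$ when $i$ reports $Q_1$, the members of $S$ report $Q_2$, and the rest report $Q_3$. If a group is empty, its argument is ignored. The scf $g$ is unanimous. It is strategy-proof, because switching the members of a group one at a time to a false report never improves the outcome according to their common preference. Finally, $g(P_i,P^a,P^b)\neq g(P'_i,P^a,P^b)$. So $\D$ is not tops-only for three voters. The converse is immediate.

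(c) Consider Example \ref{ex:three}. Unanimity of $f$ follows by inspecting the five possible common tops. Voter 1 affects the outcome only by choosing between $x$ and $y$, so she cannot manipulate.

Consider voter 2. If voter 3 is inactive, voter 2 obtains a fixed element of $\{v,x\}$ by being active and $a$ otherwise. The preferences $P^v,P^x$ rank both $v$ and $x$ above $a$, and the other four rank $a$ above both. If voter 3 is active, voter 2 obtains a fixed element of $\{x,y\}$ by being active, and $u$ or $y$ otherwise. The preferences $P^v,P^x$ rank $x$ above $y$ above $u$. For each of the other four, the best element of $\{u,x,y\}$ is $u$ or $y$, and the truthful report secures it. So voter 2 cannot manipulate.

Consider voter 3. If voter 2 is inactive, voter 3 chooses between a fixed element of $\{u,y\}$ and $a$. The preferences $P^u,P^y$ rank both $u$ and $y$ above $a$, and the other four rank $a$ above both. If voter 2 is active, voter 3 obtains a fixed element of $\{x,y\}$ by being active, and $v$ or $x$ otherwise. The preferences $P^u,P^y$ rank $y$ above $x$ above $v$. For the other four, the truthful report secures the best element of $\{v,x,y\}$. Hence $f$ is strategy-proof.

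Now let $g$ be a unanimous and strategy-proof two-voter scf that is not tops-only. Only $Q$ and $Q'$ share a top, so we may assume that $g(Q,\cdot)\neq g(Q',\cdot)$. These preferences disagree only on the pair $\{x,y\}$. By strategy-proofness, whenever $g(Q,P_2)\neq g(Q',P_2)$ we therefore have $g(Q,P_2)=x$ and $g(Q',P_2)=y$. Fix such a $P_2$.

If $x\succ_{P_2}y$, strategy-proofness for voter 2 gives $g(Q,P^x)=x$ and $g(Q',P^x)\neq x$. Thus $g(Q',P^x)=y$. But $P^x$ ranks $a$ above $y$, and voter 2 can obtain $a$ by reporting $Q'$. If instead $y\succ_{P_2}x$, the same reasoning gives $g(Q,P^y)=x$, although $P^y$ ranks $a$ above $x$. Both cases contradict strategy-proofness.
\end{proof}

\subsection*{3. The Proof of Theorem \ref{thm:3}}

By Theorem \ref{thm:2}(b), a minimally rich domain that is not tops-only has a witness $f:\D^3\to A$. Its $|\D|^3$ values can be checked in polynomial time for unanimity, strategy-proofness and failure of tops-onlyness. So the problem is in coNP.

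A linear order on a product of finite sets is \emph{separable} if each coordinate has a linear order that decides all comparisons between alternatives differing in that coordinate alone. To prove hardness we use four published results.

\begin{itemize}
\item[(F1)] Given a finite set $V$ and a non-empty family $\mathcal C$ of three-element subsets covering $V$, it is NP-complete to decide whether some $X\subseteq V$ has $|X\cap C|=1$ for all $C\in\mathcal C$ (\citealp{S78}; \citealp{GJ79}, problem LO4). We call such an $X$ a \emph{solution}.
\item[(F2)] Suppose there are at least three alternatives, and every ordered pair of distinct alternatives occupies the first two ranks of some admissible preference. Then every unanimous and strategy-proof scf is dictatorial. This is a special case of the theorem on linked domains in \citet{ACS03}.
\item[(F3)] If every unanimous and strategy-proof two-voter scf on a minimally rich domain is dictatorial, the same holds for any number of voters \citep[Proposition 3.1]{ACS03}.
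\item[(F4)] Consider the domain of all separable orders on a product of sets with at least three elements each. For every unanimous and strategy-proof scf and every coordinate, there is a voter whose top always agrees with the outcome in that coordinate \citep{LS99}. With one coordinate, this is the Gibbard--Satterthwaite Theorem.
\end{itemize}

\subsubsection*{3.1 An Auxiliary Domain}

Fix an instance $(V,\mathcal C)$ of (F1) and a new element $w\notin V$. Put $\mathcal B=\mathcal C\cup\{\{w\},\emptyset\}$. For $C\in\mathcal B$, the \emph{sector} $A_C$ is the set of functions from $C$ to $\{0,1,2\}$. The sector $A_\emptyset$ has one element. Let $A$ be the disjoint union of the sectors.

An \emph{ideal} is a function $q:V\cup\{w\}\to\{0,1,2\}$ such that
\begin{equation}\label{eq:ideal}
q(w)=0\quad\Longrightarrow\quad q\equiv0.
\end{equation}
A preference \emph{has ideal} $q$ if its restriction to each sector $A_C$ is separable with best element $q|_C$. It is \emph{layered} if every sector occupies consecutive ranks.

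We first define a domain $\D_0$. Take any distinct $C,C'\in\mathcal B$, any ideal $q$ that is constant outside $C$, and any separable order on $A_C$ with best element $q|_C$. For each such choice, include one layered preference with ideal $q$ that ranks $A_C$ first, in the given order, and $A_{C'}$ second.

Every separable order on $A_C$ occurs in this way. For $C\in\mathcal C$, extend its best element by the value 1 outside $C$, and for the other two sectors use a constant ideal. In particular, $\D_0$ is minimally rich. Also, each sector is ranked first by a preference with ideal $q\equiv0$ and by one with ideal $q\equiv1$.

Next we add one \emph{test preference} for each case listed in Table \ref{T2}. It has the stated ideal, and it ranks $U$ first, then $U'$, then $A_C\setminus U$, and then everything else. The symbols $\mathbf 0,\mathbf 1,\mathbf 2$ denote constant functions.

\begin{table}[h!]
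\centering\small
\begin{tabular}{cllll}
Type & Sectors & $U\subseteq A_C$ & $U'\subseteq A_{C'}$ & Ideal\\ \hline
1 & $C\in\mathcal C$, $C'=\{w\}$ & $\{\mathbf 0\}$ & $\{\mathbf 0\}$ & $\mathbf 0$\\
2 & $C=\{w\}$, $C'\in\mathcal C$ & $\{\mathbf 1,\mathbf 2\}$ & $\{\mathbf 1\}$ & $\mathbf 1$\\
3 & $C\neq C'$ in $\mathcal C$, $v\in C\cap C'$ & $\{p:p(v)=0\}$ & $\{p:p(v)=0\}$ & $\mathbf 0$\\
4 & $C\in\mathcal C$, $C'=\emptyset$ & $\{p:|p^{-1}(0)|\geq 2\}$ & $A_\emptyset$ & $\mathbf 0$
\end{tabular}
\caption{Test preferences}\label{T2}
\end{table}

These preferences exist because $U$ and $U'$ are initial segments of separable orders with the required best elements. For types 1--3, suitable lexicographic orders will do. For type 4, order $A_C$ by the number of non-zero coordinates and break ties lexicographically.

Let $\D$ consist of $\D_0$ and the test preferences. Each sector has at most 27 elements, so $\D$ can be constructed in polynomial time. Fix $Q^0,Q^1\in\D_0$ that rank $A_\emptyset$ first and have ideals $\mathbf 0$ and $\mathbf 1$. They have the same top.

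For a family $Y=(Y_C)_{C\in\mathcal B}$ with $Y_C\subseteq C$ and an ideal $q$, put
\[M(Y,q)=\bigcup_{C\in\mathcal B}\{p\in A_C:\ p\text{ agrees with $q$ on }Y_C\}.\]

\begin{lemma}\label{L3}
If the instance has a solution, there is a unanimous and strategy-proof $g:\D^2\to A$ with $g(\cdot,Q^0)\neq g(\cdot,Q^1)$.
\end{lemma}

\begin{proof}
Let $X$ be a solution and put $Y_C=C\cap(X\cup\{w\})$. Suppose that voter 1 has top $p\in A_C$ and voter 2 has ideal $q$. Let $g$ select the element of $A_C$ that agrees with $q$ on $Y_C$ and with $p$ elsewhere. This scf is unanimous, and it distinguishes $Q^0$ from $Q^1$ when $C=\{w\}$. By separability, voter 2 cannot manipulate.

The outcomes available to voter 1 lie in $M=M(Y,q)$. By separability, her truthful report gives her best element of $M\cap A_C$. If her preference is in $\D_0$, this is her best element of $M$. The same is true for a test preference provided that
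\begin{equation}\label{eq:test}
M\cap U=\emptyset\quad\Longrightarrow\quad M\cap U'=\emptyset.
\end{equation}
We verify \eqref{eq:test} for each type.
\begin{enumerate}
\item The premise says that $q$ is non-zero on $X\cap C$. By \eqref{eq:ideal}, $q(w)\neq0$, so $M\cap U'=\emptyset$.
\item The premise says that $q(w)=0$. Then $q\equiv0$. Since $X\cap C'\neq\emptyset$, we get $M\cap U'=\emptyset$.
\item Both sides of \eqref{eq:test} say that $v\in X$ and $q(v)\neq0$.
\item The premise never holds, since $|Y_C|=1$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{L4}
If the instance has no solution, every unanimous and strategy-proof scf on $\D$ is dictatorial.
\end{lemma}

\begin{proof}
By (F3), it is enough to consider a two-voter scf $g$.

Step 1: the choice of sector. Each preference in $\D_0$ induces a ranking of the sectors. On $\D_0^2$, strategy-proofness implies that a switch between preferences inducing the same ranking leaves the sector of the outcome unchanged. So $g$ induces a strategy-proof scf whose alternatives are the sectors. This scf is unanimous: if both voters rank $A_C$ first, voter 1 can obtain an element of $A_C$ by copying voter 2's report. By (F2), it has a dictator, whom we may take to be voter 1.

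Step 2: the choice within a sector. Fix $C\neq\emptyset$ and consider the profiles in $\D_0^2$ at which voter 1 ranks $A_C$ first. The outcome lies in $A_C$. By strategy-proofness, it depends only on the restrictions of the two preferences to $A_C$. We obtain a unanimous and strategy-proof scf on all separable orders on $A_C$. By (F4), there is $Y_C\subseteq C$ such that the outcome agrees with voter 2's ideal on $Y_C$ and with voter 1's top elsewhere. Put $Y_\emptyset=\emptyset$.

If voter 1 can obtain an alternative by some report in $\D$, she obtains it by any report that ranks it first, and $\D_0$ contains such a report. Hence, against any $Q\in\D_0$ with ideal $q$, the set of outcomes available to her is exactly $M=M(Y,q)$.

Step 3: the tests. Let $T$ be a test preference with sectors $C,C'$. Let $Q\in\D_0$ rank $A_C$ first and have ideal $q\in\{\mathbf 0,\mathbf 1\}$. At $(T,Q)$, voter 2 can obtain $r_1(T)\in A_C$ by reporting $T$, so $g(T,Q)\in A_C$. On the other hand, $g(T,Q)$ is the $T$-best element of $M$. Therefore \eqref{eq:test} holds. Taking $q=\mathbf 0$ for type 2 and $q=\mathbf 1$ for the other types gives:
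\begin{enumerate}
\item if $Y_C\neq\emptyset$ for some $C\in\mathcal C$, then $Y_{\{w\}}=\{w\}$;
\item if $Y_{\{w\}}=\{w\}$, then $Y_{C'}\neq\emptyset$ for all $C'\in\mathcal C$;
\item if $C,C'\in\mathcal C$ and $v\in Y_C\cap C'$, then $v\in Y_{C'}$;
\item $|Y_C|\leq1$ for all $C\in\mathcal C$.
\end{enumerate}
If any member of $Y$ were non-empty, these statements would make $\bigcup_{C\in\mathcal C}Y_C$ a solution. So all are empty, and $g$ selects voter 1's top throughout $\D_0^2$. Choose the reference preferences in $\D_0$. By Theorem \ref{thm:1}(a), voter 1 is a dictator on $\D^2$.
\end{proof}

\subsubsection*{3.2 A Domain with One Repeated Top}

Let $\hat A$ contain one alternative $[Q]$ for each $Q\in\D$, with the single identification $[Q^0]=[Q^1]$. The map $\pi([Q])=r_1(Q)$ takes $\hat A$ onto $A$. Fix a linear order on $\hat A$. For $Q\in\D$, define a preference $\hat Q$ on $\hat A$ as follows. Rank the fibres of $\pi$ one after another according to $Q$, rank each fibre by the fixed order, and then move $[Q]$ to first place within its fibre.

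The domain $\hat\D=\{\hat Q:Q\in\D\}$ is minimally rich and has $|\hat A|+1$ elements. Only $\hat Q^0$ and $\hat Q^1$ share a top, and these two agree within every fibre.

Suppose the instance has a solution, and take $g$ from Lemma \ref{L3}. At $(\hat P_1,\hat P_2)$, select voter 1's best element of $\pi^{-1}(g(P_1,P_2))$. This scf is unanimous. A misreport either leads to a worse fibre or leaves the fibre unchanged, and in the latter case neither voter gains. So the scf is strategy-proof. It distinguishes $\hat Q^0$ from $\hat Q^1$, and thus $\hat\D$ is not tops-only.

Suppose the instance has no solution, and let $\hat f:\hat\D^n\to\hat A$ be unanimous and strategy-proof. Then $f(P)=\pi(\hat f(\hat P_1,\ldots,\hat P_n))$ is strategy-proof and satisfies $f(Q,\ldots,Q)=r_1(Q)$. It is unanimous by Theorem \ref{thm:1}(c), and hence dictatorial by Lemma \ref{L4}. A switch between $\hat Q^0$ and $\hat Q^1$ therefore leaves the fibre of the outcome unchanged. As the two preferences agree on that fibre, strategy-proofness leaves the outcome itself unchanged. Thus $\hat\D$ is tops-only.

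So $\hat\D$ is tops-only if and only if the instance has no solution. With (F1), this proves Theorem \ref{thm:3}. \qed

\subsection*{4. The Proof of Theorem \ref{thm:4}}

\subsubsection*{4.1 The Domains}

Let $E$ be the union of $k$ disjoint two-element sets $E_1,\ldots,E_k$. The alternatives are the subsets of $E$ and one further alternative $y$. Write $x$ for the alternative $E$. Fix a linear order $\rhd$ on the subsets in which smaller sets come first. Define the following preferences.
\begin{itemize}
\item $Q$ follows $\rhd$ and ranks $y$ last.
\item $Q'$ follows $\rhd$, with $y$ inserted immediately above $x$.
\item $P^y$ ranks $y$ first and then follows $\rhd$.
\item For $j=1,\ldots,k$, $T_j$ orders the subsets $Z$ by increasing $|Z\setminus E_j|$, and then by decreasing $|Z\cap E_j|$. The alternative $y$ is inserted immediately above $x$.
\item For each $W\subseteq E$ other than $\emptyset,E_1,\ldots,E_k$, $P^W$ orders the subsets $Z$ by increasing size of the symmetric difference $Z\triangle W$ and ranks $y$ last.
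\end{itemize}
Remaining ties are broken arbitrarily. Let $\D$ consist of all these preferences, and let $\D^-=\{Q,Q',T_1,\ldots,T_k\}$. The domain $\D$ is minimally rich, and only $Q$ and $Q'$ share a top.

Every preference is separable on the subsets: adding an element of its best subset is an improvement, and adding any other element is a worsening. The best subset is $\emptyset$ for $Q,Q',P^y$, it is $E_j$ for $T_j$, and it is $W$ for $P^W$. Every preference other than $P^y$ ranks $\emptyset$ above $y$.

\begin{lemma}\label{L5}
On $\D$ and on $\D^-$, every unanimous and strategy-proof random scf with $k$ voters is tops-only.
\end{lemma}

\begin{proof}
Let $F$ be such a random scf, and write $F_z(P)$ for the probability of $z$. A switch between two preferences cannot change the probability of a common upper contour set. Fix $i$ and $P_{-i}$. As $Q$ and $Q'$ differ only in their last two ranks, $F(Q,P_{-i})$ and $F(Q',P_{-i})$ agree outside $\{x,y\}$. We must show that
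\[\lambda=F_x(Q,P_{-i})-F_x(Q',P_{-i})=F_y(Q',P_{-i})-F_y(Q,P_{-i})\]
is zero. Replacing another voter's report $P^W$ by $Q$ leaves $F_y$ unchanged, since both rank $y$ last. Replacing $P^y$ by $Q'$ leaves $F_x$ unchanged, since both rank $x$ last. Neither replacement alters $\lambda$. We may therefore assume that all reports lie in $\D^-$.

Let voter $i$ report $Q$ or $Q'$, and temporarily replace every report of the form $T_j$ by $Q$. By unanimity, the outcome is $\emptyset$. Restore the replaced reports one at a time; there are at most $k-1$ of them. We claim that after $\ell$ restorations the lottery is supported on subsets of size at most $2\ell$.

Suppose this holds for some $\ell\leq k-2$, and that $T_j$ is restored next. The set $\{Z\subseteq E:|Z\setminus E_j|\leq2\ell\}$ is an upper contour set of $T_j$, because $2\ell<|x\setminus E_j|$. It has probability one before the restoration, and hence, by strategy-proofness, after it. Its members have size at most $2\ell+2$. This proves the claim. Since $|x|=2k$, the alternative $x$ has probability zero at both profiles, and $\lambda=0$.
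\end{proof}

In the rest of the proof there are $k+1$ voters, numbered $0,1,\ldots,k$.

\subsubsection*{4.2 The Proof of Part (a)}

On $\D^-$, select the union of the reported tops, except that when the union is $x$, select whichever of $x$ and $y$ voter 0 prefers. This scf is unanimous. By separability, a misreport that changes the union makes it worse for the misreporting voter. The outcome is then worse too, because all preferences in $\D^-$ rank $x$ and $y$ consecutively. A misreport that leaves the union unchanged brings no gain. So the scf is strategy-proof. It selects $x$ at $(Q,T_1,\ldots,T_k)$ and $y$ at $(Q',T_1,\ldots,T_k)$. Together with Lemma \ref{L5}, this proves (a). \qed

\subsubsection*{4.3 The Proof of Part (b)}

For each map $\delta:E\to\{0,\ldots,k\}$, define an scf $f^\delta$ on $\D$. If all voters in $\delta(E)$ report $P^y$, it selects $y$. Otherwise it selects the set of those $e\in E$ that belong to the best subset of voter $\delta(e)$.

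Each $f^\delta$ is unanimous. It is also strategy-proof. By separability, no voter gains by exchanging one subset for another. A voter can affect whether $y$ is chosen only if she belongs to $\delta(E)$ and all its other members report $P^y$. In that case the truthful report gives her $y$ if her preference is $P^y$. Otherwise it gives her a subset at least as good as $\emptyset$, and hence better than $y$.

Let $F$ be the mixture that gives each $f^\delta$ weight $\varepsilon=(k+1)^{-2k}$. Let $\delta^*$ assign the elements of $E_j$ to voter $j$, for each $j$. Call a profile \emph{special} if it has the form $(P_0,T_1,\ldots,T_k)$ with $y\succ_{P_0}x$. At a special profile $f^{\delta^*}$ selects $x$, so $F_x\geq\varepsilon$. Define $G$ from $F$ by transferring probability $\varepsilon$ from $x$ to $y$ at every special profile.

No special profile has a common top, so $G$ is unanimous. Since $F$ treats $Q$ and $Q'$ alike, $G(Q,T_1,\ldots,T_k)\neq G(Q',T_1,\ldots,T_k)$. It remains to show that $G$ is strategy-proof.

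The random scf $F$ is strategy-proof, so only misreports that cause or prevent the transfer need attention. Voter 0 triggers the transfer exactly when she benefits from it. A voter $j\geq1$ with true preference $T_j$ also benefits from it. The remaining case is that of a voter $j\geq1$ with true preference $P_j\neq T_j$ who creates a special profile by reporting $T_j$.

The transfer raises the probability of an upper contour set $B$ of $P_j$ only if $y\in B$ and $x\notin B$, and then it raises it by $\varepsilon$. It suffices to find one $\delta$ for which the misreport moves the outcome of $f^\delta$ out of $B$. That loses probability $\varepsilon$, and no component of $F$ yields a gain. Since $P_j$ ranks $y$ above $x$, there are two cases.

Case 1: $P_j=Q'$, or $P_j=T_h$ with $h\neq j$. Then $B$ consists of all alternatives ranked above $x$. Under $\delta^*$, the truthful report gives $E\setminus E_j\in B$ and the misreport gives $x\notin B$.

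Case 2: $P_j=P^y$. Let $s$ be the largest size of a subset in $B$, with $s=0$ if $B=\{y\}$. Then $s\leq2k-1$. Choose $Z\subseteq E\setminus E_j$ of size $\max\{s-1,0\}$. Let $\delta$ agree with $\delta^*$ on $Z$ and assign all other elements to voter $j$. The truthful report gives $y$ if $Z=\emptyset$ and $Z$ otherwise, and in both cases the outcome is in $B$. The misreport gives $Z\cup E_j$, which has more than $s$ elements and so is not in $B$.

Thus $G$ is strategy-proof. Together with Lemma \ref{L5}, this proves (b). \qed

\end{document}
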